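\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}
\begin{frontmatter}

\title{Metastable branches of the $q$-state Potts model: construction and Borel summation for all $q>4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct supercooled and superheated states of the square lattice Potts model in the thermodynamic limit, for every $q\ge5$, by forbidding droplets of the competing phase with diameter larger than $\ell$. Their local observables are analytic across the transition in a window of width of order $1/\ell$, and this order is sharp. Inside the window the cutoff affects them only through terms of size $e^{-c\ell}$.

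It follows that the Taylor series at $T_c$ of the energy, the magnetization and every other local observable is Borel summable. In a suitable temperature variable the Borel sum is the exact equilibrium value throughout the phase. Beyond $T_c$ the same series, suitably truncated, gives the metastable value up to an error $e^{-c/|T-T_c|}$. The checkerboard Metropolis algorithm, started in the metastable state, keeps this value for $e^{c/|T-T_c|}$ sweeps on the infinite lattice.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Supercooled and superheated phases are routinely observed in simulations, where their energy looks like a smooth prolongation of the equilibrium curve. Equilibrium Statistical Mechanics has no obvious place for them. For short range interactions they are not Gibbs states, and in a large class of low temperature lattice models the free energy has no analytic continuation through the transition~\cite{Isakov,FP}. One may therefore ask which function a simulation measures beyond the transition, and whether equilibrium data determine it.

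We address these questions for the two dimensional ferromagnetic $q$-state Potts model with $q>4$. Ferrero, De Francesco, Wolovick and Cannas~\cite{FFWC} used GPU simulations to apply a criterion of Binder~\cite{Binder}, which asks whether the energy reaches $T_c$ with a finite slope. They found a finite slope for $q\ge9$ and took it as evidence of metastability in very large systems. Their data for $q=6$ were inconclusive, and they left open a possible threshold $4<q^*\le9$ below which metastability would disappear.

We replace the criterion by a construction of the metastable states themselves. For every integer $q\ge5$, and for both phases, we prove the following.
\begin{itemize}
\item The ensemble without droplets of diameter larger than $\ell$ has a thermodynamic limit. This limit is analytic across $T_c$ up to a distance of order $1/\ell$, and depends on $\ell$ only through terms $e^{-c\ell}$ (Theorem~\ref{th:branch}). The order $1/\ell$ cannot be improved (Proposition~\ref{pr:end}).
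\item The Taylor series at $T_c$ of every local observable is Borel summable to its equilibrium value in the whole phase. The same series determines the metastable value up to $e^{-c/|T-T_c|}$ (Theorem~\ref{th:borel}).
\item With that accuracy, the metastable state is stationary for the checkerboard algorithm of~\cite{FFWC} during $e^{c/|T-T_c|}$ sweeps (Theorem~\ref{th:dyn}).
\end{itemize}
In particular there is no threshold $q^*$. A finite slope alone can be extracted by standard means from the exponential decay proved in~\cite{DGHMT}. Our contribution is the control at complex temperature, uniform up to and beyond $T_c$, on which the three statements rest.

Section~\ref{model} recalls the model and earlier work. Section~\ref{recursion} defines the restricted ensembles and derives a recursion for their partition functions. Section~\ref{stability} shows that the recursion is stable, and Section~\ref{convergence} removes the finite volume. The results on metastability are proved in Section~\ref{meta} and discussed in Section~\ref{discussion}.

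\section{The $q$-state Potts model}\label{model}

\subsection{The model}

Fix an integer $q\ge5$. The Hamiltonian is
\[
H=-\sum_{\langle u,w\rangle}\delta(\sigma_u,\sigma_w),\qquad \sigma_u\in\{1,\dots,q\},
\]
with the sum over the bonds of $\Z^2$, and $k_B=1$. Put $v=e^{1/T}-1$ and $p=v/(1+v)$. The transition is at $v=\sqrt q$ and is of first order~\cite{Baxter,BD,DGHMT}.

The \emph{disordered phase} is the infinite volume state with free boundary conditions at $T\ge T_c$. The \emph{ordered phase} is the state with boundary spins equal to $1$ at $T\le T_c$. The energy per spin is $e=-2\langle\delta(\sigma_u,\sigma_w)\rangle$ for neighbors $u,w$. Its values at $T_c$ in the two phases satisfy $e_o<e_d$.

We use the random cluster representation~\cite{Grimmett}. For finite $V\subset\Z^2$, let $E(V)$ be the set of bonds with both ends in $V$. For real $z$, a set $\omega\subset E(V)$ of open bonds has probability
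\begin{equation}\label{rc}
\phi_{V,z}(\omega)\propto(\sqrt q\,e^{z})^{|\omega|}\,q^{\#(\omega)},
\end{equation}
where $\#(\omega)$ counts the clusters, isolated sites included. A cluster $C$ is regarded as a connected subgraph. It has $|C|$ sites and at most $2|C|$ bonds. Its diameter in the supremum norm is $D(C)$, so that $|C|\le(D(C)+1)^2$. The cluster of $u$ is $C_u$. We need four known properties.

\begin{itemize}
\item[(P1)] \emph{Monotonicity.} The probability that a bond is open, given the states of any set of other bonds, increases with those states. The measure $\phi_{V,z}$ increases stochastically with $V$ and with $z$.
\item[(P2)] \emph{Markov property.} Given that certain subgraphs are clusters, with total set of sites $W$, the configuration on $E(V\setminus W)$ has law $\phi_{V\setminus W,z}$.
\item[(P3)] \emph{Exponential decay}~\cite{DGHMT,RS}. Under $\lim_{V\uparrow\Z^2}\phi_{V,0}$, the variable $D(C_0)$ has an exponential tail.
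\item[(P4)] \emph{Spins.} Let $V$ be a square box. Coloring the clusters of $\phi_{V,z}$ independently and uniformly gives the Potts model with free boundary conditions at $v=\sqrt q\,e^{z}$. Alternatively, regard $V$ as a box of the dual lattice and put the spins on its faces, the outer face being frozen to $1$. Open a bond between two faces when the bond it crosses is closed in $\omega$. Color the resulting clusters in the same way, giving color $1$ to that of the outer face. This yields the Potts model with boundary spins $1$ at $v=\sqrt q\,e^{-z}$.
\end{itemize}

Thus the single family~\eqref{rc} describes both phases. In each case $z<0$ is the stable side and $z>0$ the metastable side, and large clusters of $\omega$ represent droplets of the competing phase.

\subsection{Metastability}

Binder~\cite{Binder} distinguished two scenarios. Either the specific heat diverges at $T_c$ with exponents $\alpha_\pm>0$, or the energy has finite slopes there and prolongs into metastable branches. The simulations of~\cite{FFWC} support the second one for $q\ge9$. The energy cumulants of the pure phases at $T_c$ have been studied by large $q$ expansions~\cite{BLM} and by simulation~\cite{JK}. Meunier and Morel~\cite{MM} compared them with a droplet ansatz, which predicts an essential singularity and a metastable interval that shrinks with the system size. Mazzarisi et al.~\cite{MCCP} studied the metastable states by an expansion at large $q$.

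On the rigorous side, the definition of metastable states by restricted ensembles is due to Penrose and Lebowitz~\cite{PL}. It was applied to the low temperature Ising model in~\cite{CCO}. For the Potts model with $q$ sufficiently large, truncated contour models give metastable free energies with a fixed number of derivatives~\cite{BKM}. For the planar kinetic Ising model in a small field, Schonmann and Shlosman~\cite{SS} proved that the metastable state is described by the equilibrium Taylor series to any fixed order.

For general $q$, Ott~\cite{Ott} proved analyticity of the free energy near each temperature $T\ne T_c$. D'Alimonte and Gassmann~\cite{DG} extended this to local observables, with uniform bounds, and to the magnetization. Both works assume weak mixing, which fails at $T_c$, and neither describes how the domain of analyticity approaches the transition. We know of no earlier proof of Borel summability at this transition, even for large $q$.

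\section{Cluster recursion for the restricted ensembles}\label{recursion}

\subsection{Restricted ensembles}

Let $\mathcal A_\ell$ be the event that every cluster has $D(C)\le\ell$. For complex $z$ define
\[
Z_{V,\ell}(z)=\sum_{\omega\in\mathcal A_\ell}(\sqrt q\,e^z)^{|\omega|}q^{\#(\omega)}.
\]
When this sum is nonzero, $\phi_{V,\ell,z}$ denotes the corresponding normalized complex measure. Applying either construction in (P4) to it gives a spin measure $\mu_{V,\ell}$. For real $z$ it is a probability measure, and $\ell=\infty$ means no restriction.

We measure the temperature by
\begin{equation}\label{s}
s=e^{-Mz}-1=
\begin{cases}
(\sqrt q/v)^M-1&\text{for the disordered phase},\\
(v/\sqrt q)^M-1&\text{for the ordered phase},
\end{cases}
\end{equation}
where $M\ge2$ is a constant, depending on $q$, which is chosen in Section~\ref{stability}. The half line $s>0$ covers the whole stable range of temperatures. Near the transition $s$ is proportional to $T-T_c$ to first order.

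\subsection{Complex temperatures}

Let $\mathbb H_\ell=\{s\in\mathbb C:\re s>-1/\ell\}$ with $\ell\ge7$. For $s\in\mathbb H_\ell$ take $z=-M^{-1}\log(1+s)$, with the principal logarithm, and write
\begin{gather*}
x=\min(\re z,0),\qquad \zeta=z-x=h+iy,\\
\hat x=\min(|x|,1),\qquad \kappa=\hat x+1/\ell,\qquad \varepsilon=2/M.
\end{gather*}
The complex measure will be compared with the probability measure $\phi_{V,x}$. We claim that
\begin{equation}\label{domain}
0\le h\le\varepsilon\kappa,\qquad y^2\le\varepsilon\kappa .
\end{equation}
Indeed, $|My|<\pi/2$ and $e^{-M\re z}\cos(My)>1-1/\ell\ge e^{-2/\ell}$. Since $\cos t\le e^{-t^2/2}$ for $|t|<\pi/2$, we get
\[
M\re z+M^2y^2/2<2/\ell .
\]
Hence $h\le\varepsilon/\ell$ and $y^2\le\varepsilon(|x|+1/\ell)$. If $|x|>1$ we use instead $y^2\le\pi^2/(4M^2)\le\varepsilon$. This proves~\eqref{domain}. Note that $\kappa\le2$. For $\varepsilon\le1/2$ it follows that $|\zeta|^2\le2\varepsilon\kappa$.

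\subsection{Size of a cluster}

The size of a cluster will be measured by
\[
Y(C)=\hat x\,|C|+D(C)+1 .
\]

\begin{lemma}\label{tail}
There are $a\in(0,1]$ and $A<\infty$, depending only on $q$, such that $\phi_{V,x}[e^{aY(C_u)}]\le A$ for all finite $V$, all $u\in V$ and all $x\le0$.
\end{lemma}

\begin{proof}
By (P1) and (P3), $D(C_u)$ has an exponential tail uniformly in $V,u,x$. In particular $\chi=\sup_{V,u,x}\phi_{V,x}[|C_u|]$ is finite. It remains to prove a uniform exponential tail for $\hat x|C_u|$.

We repeat in finite volume an argument of Hutchcroft~\cite{Hutchcroft}. It uses the following inequality for measures that are monotone in the sense of (P1); see~\cite{DRT} and~\cite[Theorem 2.2]{Hutchcroft}. Let $f,g$ be indicator functions with $f$ increasing. If an algorithm determines $g$ and inspects coordinate $b$ with probability $\delta_b$, then $\Cov(f,g)\le\sum_b\delta_b\Cov(f,\omega_b)$.

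Mark the sites independently with probability $1-e^{-1/n}$. Let $f$ indicate $|C_u|\ge n$, and let $g$ indicate that $C_u$ contains a mark. Inspect all the marks and then explore the clusters of the marked sites. Each bond is inspected with probability at most $2\chi/n$, and $f$ is independent of the marks. Moreover
\[
\Cov(f,g)\ge\phi_{V,x}[f]\,(1-e^{-1}-\chi/n).
\]
Since $\partial_x\phi_{V,x}[f]=\sum_b\Cov(f,\omega_b)$ and every term is nonnegative,
\[
\partial_x\log\phi_{V,x}(|C_u|\ge n)\ge a_1n-\tfrac12,\qquad a_1=\frac{1-e^{-1}}{2\chi}.
\]
Integrate over $[-\hat x,0]$ and use monotonicity in $x$. This gives $\phi_{V,x}(|C_u|\ge n)\le e^{1/2-a_1\hat xn}$, as required.
\end{proof}

\subsection{Removal of a site}

Fix $s\in\mathbb H_\ell$ and a cutoff $k\in\{\ell,\ell+1\}$. Put
\[
t_k(\omega)=e^{\zeta|\omega|}\mathbf 1_{\mathcal A_k}(\omega),\qquad
F_k(V)=\phi_{V,x}[t_k]=\frac{Z_{V,k}(z)}{Z_{V,\infty}(x)},
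\]
with $F_k(\emptyset)=1$. The weight $t_k$ is a product over clusters and equals $1$ on an isolated site.

To compare $F_k(V)$ with $F_k(V\setminus u)$ we use an exploration coupling in the spirit of disagreement percolation~\cite{BM}. Let $\omega$ have law $\phi_{V,x}$. Let $\omega'$ have the same law conditioned on all bonds at $u$ being closed, so that $\E\,t_k(\omega')=F_k(V\setminus u)$. We sample the bonds one at a time. At each step a common uniform variable decides the state of the bond in both configurations, according to their respective conditional laws. By (P1), $\omega'\subset\omega$.

The order is as follows. Start with $K=\{u\}$. Choose an unsampled bond with an end in $K$, sample it, and add its ends to $K$ if it is open in $\omega$. Stop when no such bond remains, or when $K$ contains a site at distance $\ell+2$ from $u$. Then freeze $K$ and sample the remaining bonds in a fixed order.

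Let $C$ be the cluster of $u$ in $\omega$, and write $Y=Y(C)$. Let $W$ be the set of sites of the $\omega'$-clusters that meet $K$, and let $\omega'_W$ be the restriction of $\omega'$ to $E(W)$. Then $u\in W\subset C$.

\begin{lemma}\label{identity}
With $X_k=t_k(C)-t_k(\omega'_W)$,
\begin{equation}\label{rec}
F_k(V)-F_k(V\setminus u)=\E\big[X_k\,F_k(V\setminus W)\big].
\end{equation}
If $X_k\neq0$ or $D(C)\le\ell+1$, then
\begin{equation}\label{W}
|W|\le Y^2,\qquad \kappa|W|\le5Y .
\end{equation}
\end{lemma}

\begin{proof}
If $D(C)\le k$, the exploration reveals all of $C$, and $W$ is its set of sites. If $D(C)>k$, then $t_k(\omega)=t_k(C)=0$. So (P2) gives $F_k(V)=\E[t_k(C)F_k(V\setminus W)]$.

Given the history up to the stopping time, $\omega'$ has its original law conditioned on its sampled bonds. All these bonds have an end in $K\subset W$. Condition further on the $\omega'$-clusters meeting $K$. By (P2), the rest of $\omega'$ then has law $\phi_{V\setminus W,x}$. Hence $F_k(V\setminus u)=\E[t_k(\omega'_W)F_k(V\setminus W)]$, which proves~\eqref{rec}.

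We always have $|W|\le|C|\le(D(C)+1)^2\le Y^2$. In the stated cases $W$ lies within distance $2\ell+3$ of $u$, so also $|W|\le(4\ell+7)^2$. The geometric mean of the two bounds gives $|W|\le5\ell\,(D(C)+1)$. Together with $\hat x|W|\le\hat x|C|$ this proves~\eqref{W}.
\end{proof}

\section{Stability of the recursion}\label{stability}

Induction on ratios of partition functions is a classical route to the absence of zeros~\cite{Dobrushin}. Real and imaginary parts are tracked separately in~\cite{LSS}, and couplings are used for this purpose in~\cite{ShaoShi}. The difficulty here is that the volume of a cluster has no uniform exponential moment as $x\to0$. We overcome it by noting that an imaginary perturbation $iy$ changes the modulus of a ratio only at order $y^2$. By~\eqref{domain}, such a change is paid for by the term $\hat x|C|$ in Lemma~\ref{tail}, or else by the cutoff.

Put $\gamma=a/40$. In this section $B$ denotes constants that depend only on $a$ and $A$.

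\begin{proposition}\label{zerofree}
If $M$ is large enough, there is $\ell_0$ with the following property. For $\ell\ge\ell_0$, $s\in\mathbb H_\ell$, $k\in\{\ell,\ell+1\}$ and every finite $V$, we have $F_k(V)\ne0$. For $u\in V$, the ratio $R_k=F_k(V)/F_k(V\setminus u)$ satisfies $|R_k-1|\le1/2$, and its logarithm $L_k(V,u)$ satisfies
\begin{gather}
|\re L_k|\le\gamma\kappa,\qquad|\im L_k|\le\sqrt\kappa,\label{ind}\\
|L_{\ell+1}-L_\ell|\le16A\,e^{-3a\ell/4}.\label{diff}
\end{gather}
\end{proposition}

\begin{proof}
We take $\varepsilon\le a/80$ and prove~\eqref{ind} by induction on $|V|$. Suppose that the assertions hold for proper subsets of $V$. By~\eqref{rec},
\begin{equation}\label{R}
R_k=1+\E[X_kQ_k],\qquad Q_k=\frac{F_k(V\setminus W)}{F_k(V\setminus u)}.
\end{equation}
Removing the sites of $W\setminus u$ one by one writes $Q_k$ as a product of $|W|-1$ factors $e^{-L_k}$. Each has $|L_k|\le2\sqrt\kappa$, so
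\[
|Q_k|\le e^{\gamma\kappa|W|},\qquad |Q_k-1|\le2\sqrt\kappa\,|W|\,e^{\gamma\kappa|W|}.
\]
Whenever~\eqref{W} holds, \eqref{domain} gives
\begin{equation}\label{growth}
e^{(2h+\gamma\kappa)|W|}\le e^{(10\varepsilon+5\gamma)Y}\le e^{aY/4}.
\end{equation}

Let $G=\{D(C)\le\ell\}$. Outside $G$ we have $Y>\ell$ and $|X_kQ_k|\le2e^{aY/4}$. By Lemma~\ref{tail},
\begin{equation}\label{bad}
\E[|X_kQ_k|;G^c]\le2A\,e^{-3a\ell/4}.
\end{equation}
On $G$ we have $X_k=e^{\zeta n}-e^{\zeta n'}$, where $0\le n'\le n\le2|W|$ are the numbers of bonds of $C$ and of $\omega'_W$. Therefore
\begin{align*}
|X_k|&\le2|\zeta|\,|W|\,e^{2h|W|},\\
|X_k-iy(n-n')|&\le4(h+|\zeta|^2)\,|W|^2e^{2h|W|}.
\end{align*}
Combining these bounds with $h\le\varepsilon\kappa$ and $|\zeta|^2\le2\varepsilon\kappa$, we find on $G$
\[
|X_kQ_k-iy(n-n')|\le18\sqrt\varepsilon\,\kappa\,Y^4e^{aY/4}.
\]
Choose $\ell_0\ge7$, depending on $\varepsilon$, such that $e^{-3a\ell/4}\le\sqrt\varepsilon/\ell$ for all $\ell\ge\ell_0$. Taking expectations gives
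\[
|R_k-1-iym|\le B\sqrt\varepsilon\,\kappa,\qquad m=\E[n-n';G]\in[0,B].
\]
In particular $|R_k-1|\le B\sqrt{\varepsilon\kappa}$, which is at most $1/2$ for small $\varepsilon$. Thus $F_k(V)\neq0$ and $|L_k-(R_k-1)|\le|R_k-1|^2$. Since $m$ is real,
\[
|\re L_k|\le B\sqrt\varepsilon\,\kappa,\qquad|\im L_k|\le B\sqrt{\varepsilon\kappa}.
\]
For small $\varepsilon$ this is~\eqref{ind}, and the induction is complete.

To prove~\eqref{diff}, let $\Delta$ be the maximum of $|L_{\ell+1}(V',u')-L_\ell(V',u')|$ over $u'\in V'\subset V$. Apply~\eqref{R} to a maximizing pair. The coupling is the same for both cutoffs. On $G$ we have $X_\ell=X_{\ell+1}$ and
\[
|Q_{\ell+1}-Q_\ell|\le\Delta\,|W|\,e^{\gamma\kappa|W|}.
\]
Using $|\zeta|\le2\sqrt\varepsilon$, \eqref{growth} and~\eqref{bad}, we obtain
\[
|R_{\ell+1}-R_\ell|\le B\sqrt\varepsilon\,\Delta+4Ae^{-3a\ell/4}.
\]
The logarithm has derivative at most $2$ on the disc $|R-1|\le1/2$. For small $\varepsilon$ it follows that $\Delta\le\Delta/2+8Ae^{-3a\ell/4}$.
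\end{proof}

From now on $M$ and $\ell_0$ are fixed, and $c=a/4$. Constants $B$ depend only on $q$, and constants $B_f$ also on an observable $f$. They may change from line to line.

\section{Convergence in the cutoff and in the volume}\label{convergence}

A \emph{local observable} is a function $f$ of finitely many spins. The energy and the magnetization $(q\,\delta(\sigma_0,1)-1)/(q-1)$ are examples. We first express such observables in terms of clusters.

Call a family $\mathcal S$ of finite connected subgraphs \emph{anchored} if, for some $r$, every $C\in\mathcal S$ is at distance at most $r+D(C)$ from the origin. Let $\mathcal N(\mathcal S)$ be the event that no cluster of $\omega$ belongs to $\mathcal S$. These events are closed under finite intersections.

Given the bonds, the mean of $f$ depends only on which of its spins are connected to each other or to the frozen spin. In the disordered case, two spins are disconnected exactly when no cluster of $\omega$ contains both. In the ordered case, two spins are connected exactly when no cluster of $\omega$ contains a circuit separating them. Likewise, a spin is connected to the frozen one exactly when no cluster contains a circuit around it. All these are events $\mathcal N(\mathcal S)$ with $\mathcal S$ anchored.

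A function of finitely many indicators is a polynomial in them. Hence $\mu_{V,k}(f)$ is a finite linear combination of terms $\phi_{V,k,z}(\mathcal N(\mathcal S))$, with families and coefficients that depend only on $f$ and on the phase.

\begin{proposition}\label{observables}
Let $\ell\ge\ell_0$ and $k\in\{\ell,\ell+1\}$. For every box $V$ that carries the spins of $f$, the function $s\mapsto\mu_{V,k}(f)$ is holomorphic on $\mathbb H_\ell$, and there
\[
|\mu_{V,k}(f)|\le B_f,\qquad|\mu_{V,\ell+1}(f)-\mu_{V,\ell}(f)|\le B_fe^{-c\ell}.
\]
\end{proposition}

\begin{proof}
The function is holomorphic because $Z_{V,k}\neq0$. It suffices to prove the bounds for an event $\mathcal N(\mathcal S)$.

Let $\Gamma=\{C_1,\dots,C_j\}$ be a collection of disjoint connected subgraphs of $V$. Let $U$ be its set of sites and $Y(\Gamma)=\sum_iY(C_i)$. Write $[\Gamma]$ for the event that all the $C_i$ are clusters. By (P2),
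\[
\phi_{V,k,z}([\Gamma])=\phi_{V,x}([\Gamma])\,\rho_k(\Gamma),\qquad
\rho_k(\Gamma)=\frac{F_k(V\setminus U)}{F_k(V)}\prod_it_k(C_i).
\]
If $\rho_k\ne0$, then every $D(C_i)\le\ell+1$, so $\kappa|U|\le5Y(\Gamma)$. As in~\eqref{growth}, the bound~\eqref{ind} gives
\begin{equation}\label{rho}
|\rho_k(\Gamma)|\le e^{aY(\Gamma)/4}.
\end{equation}
We also claim that
\begin{equation}\label{rhodiff}
|\rho_{\ell+1}(\Gamma)-\rho_\ell(\Gamma)|\le Be^{-c\ell}e^{aY(\Gamma)/2}.
\end{equation}
If some $D(C_i)>\ell$, then $Y(\Gamma)>\ell$ and the claim follows from~\eqref{rho}. Otherwise the factors $t_k(C_i)$ do not depend on $k$. By~\eqref{diff}, the difference is then at most $16Ae^{-3a\ell/4}|U|e^{aY(\Gamma)/4}$, and $|U|\le Y(\Gamma)^2$.

By inclusion and exclusion,
\begin{equation}\label{ie}
\phi_{V,k,z}(\mathcal N(\mathcal S))=\sum_{\Gamma\subset\mathcal S}(-1)^{|\Gamma|}\phi_{V,x}([\Gamma])\,\rho_k(\Gamma).
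\end{equation}
It remains to bound $\sum_{\Gamma\subset\mathcal S}\phi_{V,x}([\Gamma])e^{aY(\Gamma)/2}$. Assign to each $C\in\mathcal S$ a root $u\in C$ nearest to the origin, so that $Y(C)\ge|u|-r$. The members of a collection have distinct roots. Fix the set of roots and condition on their clusters successively, using (P2). Each root $u$ contributes a factor at most
\[
\sup_{V'\ni u}\phi_{V',x}\big[e^{aY(C_u)/2};\,Y(C_u)\ge|u|-r\big]\le Ae^{-a(|u|-r)/2}.
\]
The sum over all sets of roots is therefore at most
\[
\prod_{u\in\Z^2}\big(1+Ae^{-a(|u|-r)/2}\big)<\infty .\qedhere
\]
\end{proof}

\begin{theorem}[Metastable branches]\label{th:branch}
Let $q\ge5$, choose either phase, and let $f$ be a local observable. For every $\ell\ge\ell_0$ the limit
\[
g_\ell(s)=\lim_{V\uparrow\Z^2}\mu_{V,\ell}(f)
\]
exists and is holomorphic in the half plane $\re s>-1/\ell$. There it satisfies
\begin{equation}\label{main}
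|g_\ell|\le B_f,\qquad|g_{\ell+1}-g_\ell|\le B_fe^{-c\ell}.
\end{equation}
For real $s>-1/\ell$ these limits define a translation invariant probability measure $\mu_\ell$ on spin configurations. For real $s\ge0$, the function $g=\lim_\ell g_\ell$ is the equilibrium expectation of $f$ in the chosen phase.
\end{theorem}

\begin{proof}
Put $\lambda=\sqrt q\,e^z$. Then $q^{-|V|}Z_{V,\ell}$ is the partition function of a gas of disjoint polymers. The polymers are the connected subgraphs $C$ with $n\ge1$ bonds and $D(C)\le\ell$, and their activities are $\lambda^nq^{1-|C|}$.

For large real $s$ the weight $\lambda$ is small, and the cluster expansion converges~\cite{KP}. So for each finite $U$, the ratio $Z_{V\setminus U,\ell}/Z_{V,\ell}$ has a limit as $V\uparrow\Z^2$, independent of the sequence. At fixed $\ell$ only finitely many members of $\mathcal S$ contribute to~\eqref{ie}, and each term is such a ratio times a factor independent of $V$. Hence $\mu_{V,\ell}(f)$ converges for large real $s$.

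By Proposition~\ref{observables} and Vitali's theorem, it converges throughout $\mathbb H_\ell$, and the bounds pass to the limit. Independence of the sequence of boxes gives translation invariance.

Finally let $s\ge0$. In a fixed box a large cutoff has no effect. Summing the second bound of Proposition~\ref{observables} gives
\[
|\mu_{V,\infty}(f)-\mu_{V,\ell}(f)|\le B_fe^{-c\ell},
\]
uniformly in $V$. Let $V\uparrow\Z^2$ and then $\ell\to\infty$.
\end{proof}

\section{Metastability in the $q$-state Potts model}\label{meta}

We first show that the derivatives at $T_c$ determine both the stable and the metastable branch. We use the theorem of Nevanlinna and Sokal~\cite{Sokal}, which reads as follows. Suppose that $g$ is holomorphic in the disc $\re(1/s)>1/R$ and that, in this disc and for all $N$,
\begin{equation}\label{NS}
\Big|g(s)-\sum_{n<N}a_ns^n\Big|\le B\,\theta^NN!\,|s|^N .
\end{equation}
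Then $\hat g(t)=\sum_na_nt^n/n!$ converges for $|t|<1/\theta$ and continues analytically to the points at distance less than $1/\theta$ from $[0,\infty)$. In the disc, $g$ equals the absolutely convergent integral $s^{-1}\int_0^\infty e^{-t/s}\hat g(t)\,dt$.

\begin{theorem}[Borel summation]\label{th:borel}
In the setting of Theorem~\ref{th:branch}, the function $g$ is holomorphic for $\re s>0$ and smooth up to $\re s=0$, with
\begin{equation}\label{gevrey}
|g^{(n)}(s)|\le B_f\,(2/c)^n(n!)^2 .
\end{equation}
Let $a_n=g^{(n)}(0)/n!$.
\begin{itemize}
\item[(i)] The series $\sum_na_ns^n$ is Borel summable. At every temperature of the stable range, that is, for every $s>0$, the equilibrium expectation of $f$ is
\[
g(s)=\frac1s\int_0^\infty e^{-t/s}\,\hat g(t)\,dt .
\]
\item[(ii)] On the metastable side, for $\ell\ge\ell_0$, $-1/(2\ell)\le s<0$ and $N=\lfloor c/(4|s|)\rfloor$,
\[
\Big|g_\ell(s)-\sum_{n<N}a_ns^n\Big|\le B_f\,e^{-c\ell/4}.
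\]
\end{itemize}
\end{theorem}

\begin{proof}
Put $d_{\ell_0}=g_{\ell_0}$ and $d_j=g_j-g_{j-1}$ for $j>\ell_0$. By~\eqref{main}, $d_j$ is holomorphic on $\mathbb H_j$ and bounded there by $B_fe^{-cj}$. For $\re s\ge0$, Cauchy's estimate and the inequality $(cj/2)^n\le n!\,e^{cj/2}$ give
\begin{equation}\label{cauchy}
\frac{|d_j^{(n)}(s)|}{n!}\le B_fe^{-cj}j^n\le B_fe^{-cj/2}(2/c)^nn! .
\end{equation}
Thus $g=\sum_jd_j$ converges uniformly with all its derivatives on $\re s\ge0$, and~\eqref{gevrey} follows. Taylor's formula along the segment from $0$ to $s$ gives~\eqref{NS} in the whole right half plane, with $\theta=2/c$. Applying the Nevanlinna--Sokal theorem for every $R$ proves (i).

For (ii), let $a_{j,n}$ be the Taylor coefficients of $d_j$ at $0$. Then
\[
g_\ell(s)-\sum_{n<N}a_ns^n=\sum_{j\le\ell}\sum_{n\ge N}a_{j,n}s^n-\sum_{j>\ell}\sum_{n<N}a_{j,n}s^n .
\]
For $n\le N$ we have $(2|s|/c)^nn!\le2^{-n}$. If $j\le\ell$, then $j|s|\le1/2$, and by~\eqref{cauchy} the inner sum is at most
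\[
2B_fe^{-cj}(j|s|)^N\le2B_fe^{-cj/2}2^{-N}.
\]
If $j>\ell$, the inner sum is at most $B_fe^{-cj/2}\sum_n2^{-n}$. The total is at most $B_f(2^{-N}+e^{-c\ell/2})$. Since $N\ge c\ell/2-1$, this proves (ii).
\end{proof}

The choice $\ell=\lfloor1/(2|s|)\rfloor$ makes the error in (ii) exponentially small in $1/|T-T_c|$. The series itself involves no cutoff, so with this accuracy the metastable branch is intrinsic. For the energy, its coefficients are fixed by the one-sided derivatives of the free energy at $T_c$, that is, by the pure phase cumulants studied in~\cite{BLM,JK}.

The question raised in~\cite{FFWC} is answered by the first order term.

\begin{corollary}[Binder's criterion]\label{binder}
For every $q\ge5$ there are $c_d,c_o\in(0,\infty)$ such that
\begin{align*}
e(T)&=e_d+c_d(T-T_c)+O\big((T-T_c)^2\big),&&T\downarrow T_c,\\
e(T)&=e_o+c_o(T-T_c)+O\big((T-T_c)^2\big),&&T\uparrow T_c.
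\end{align*}
Thus $\alpha_\pm=0$. For $-1/(2\ell)\le s<0$, the specific heat $de/dT$ of $\mu_\ell$ is bounded uniformly in $\ell$. Its energy is $e_d+O(1/\ell)$ on the supercooled branch and $e_o+O(1/\ell)$ on the superheated one.
\end{corollary}

\begin{proof}
The expansions follow from~\eqref{gevrey}. For positivity, let $b=\{u,w\}$ be a bond of the spin lattice, and let $\phi$ be the finite volume law of the bonds between spins. By (P4),
\[
\langle\delta(\sigma_u,\sigma_w)\rangle=1/q+(1-1/q)\,\phi(u\leftrightarrow w).
\]
The derivative of $\phi(u\leftrightarrow w)$ in $\log v$ is a sum over bonds of nonnegative covariances. The term of $b$ is
\[
\phi(b\text{ open})\,\phi(u\not\leftrightarrow w)\ge\frac{v}{v+q}\,(1+v)^{-4}.
\]
This bound is uniform in the volume, so $c_d,c_o>0$.

For $s\ge-1/(2\ell)$, Cauchy's estimate gives $|g_\ell'(s)|\le\sum_{j\le\ell}2jB_fe^{-cj}\le B_f$. Together with $|g_\ell(0)-g(0)|\le B_fe^{-c\ell}$, this proves the last two statements.
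\end{proof}

For large $\ell$ and $s<0$, the states $\mu_\ell$ therefore differ from equilibrium by nearly the full latent heat. We next show that their branches end at a distance of order $1/\ell$. Let $\bar e_{V,\ell}$ be $-2$ times the expected fraction of bonds with equal spins under $\mu_{V,\ell}$.

\begin{proposition}[End of the branch]\label{pr:end}
For $0<z\le1$ put $\eta=B\,(z+1/(\ell z))$, with a suitable constant $B$. Then
\begin{align*}
\limsup_{V\uparrow\Z^2}\bar e_{V,\ell}&\le e_o+\eta&&\text{in the supercooled ensemble},\\
\liminf_{V\uparrow\Z^2}\bar e_{V,\ell}&\ge e_d-\eta&&\text{in the superheated ensemble}.
\end{align*}
\end{proposition}

\begin{proof}
The function $\psi_{V,\ell}=|E(V)|^{-1}\log Z_{V,\ell}$ is convex in $z$. Its derivative is the mean density $\varrho$ of open bonds of $\omega$. Deleting a fraction at most $1/\ell$ of the bonds cuts $V$ into pieces of diameter less than $\ell$. Each deletion divides the unrestricted partition function by at most $1+\sqrt q\,e^z$. Hence $\psi_{V,\infty}-B/\ell\le\psi_{V,\ell}\le\psi_{V,\infty}$ on $[0,1]$, and convexity gives
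\[
\varrho\ge\frac{\psi_{V,\infty}(z)-\psi_{V,\infty}(0)}{z}-\frac B{\ell z}.
\]
As $V\uparrow\Z^2$, the quotient tends to a limit which is at least the right derivative of the pressure at $0$. That derivative is the bond density $\varrho_o=-p_ce_o/2$ of the ordered phase at $T_c$. By duality, $1-\varrho_o=-p_ce_d/2$; see~\cite[Chapters 4 and 6]{Grimmett}.

Without the restriction and given the spins, the bonds between equal spins are open independently with probability $p$, and all others are closed. In the supercooled case $\mathcal A_\ell$ is a decreasing event of these bonds, so Harris' inequality gives $\varrho\le-p\,\bar e_{V,\ell}/2$. In the superheated case it is an increasing event of the bonds between spins, whose density is $1-\varrho$. This gives $1-\varrho\ge-p\,\bar e_{V,\ell}/2$. Both claims follow, since $|p-p_c|\le Bz$.
\end{proof}

Thus, for large $\ell$, the energy stays near that of the initial phase while $\ell z$ is below a positive constant. It has crossed almost the whole latent heat once $\ell z$ exceeds a larger constant.

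We turn to the dynamics. A checkerboard sweep updates all even sites and then all odd sites. The update $P_u$ at a site $u$ proposes a uniformly chosen color and accepts it with probability $\min(1,e^{-\Delta H/T})$. No restriction on clusters is imposed during the evolution.

\begin{theorem}[Metropolis plateau]\label{th:dyn}
Let $\ell\ge\ell_0$ and $-1/\ell<s<0$. Run the checkerboard Metropolis algorithm on $\Z^2$ at the corresponding temperature, starting from $\mu_\ell$. If $|f|\le1$ and $f$ depends on the spins in $[-r,r]^2$, then after $t\ge1$ sweeps
\begin{equation}\label{plateau}
|\E f(\sigma^t)-g_\ell(s)|\le B\,t\,(r+t)^2e^{-c\ell}.
\end{equation}
In particular, take $\ell=\lfloor1/(2|s|)\rfloor$ and $N$ as in Theorem~\ref{th:borel}. There is $c'=c'(q)>0$ such that, for $T$ close to $T_c$ on the metastable side,
\[
\Big|\E f(\sigma^t)-\sum_{n<N}a_ns^n\Big|\le B_f\,e^{-c'/|T-T_c|}
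\quad\text{for all }t\le e^{c'/|T-T_c|}.
\]
\end{theorem}

\begin{proof}
Work first in a finite box. Let $\nu$ be the unrestricted joint law of spins and bonds given by (P4). The measure $\mu_{V,\ell}$ is the spin marginal of $\nu(\cdot\,|\mathcal A_\ell)$.

Extend $P_u$ to a joint move: update $\sigma_u$, and then redraw the four bonds at $u$ from their conditional law given the spins. This move is reversible for $\nu$. The same move with exits from $\mathcal A_\ell$ rejected is reversible for $\nu(\cdot\,|\mathcal A_\ell)$. Hence the total variation distance between $\mu_{V,\ell}P_u$ and $\mu_{V,\ell}$ is at most the probability of an exit in one move.

An exit creates a cluster of $\omega$ with diameter larger than $\ell$. In the disordered case, this cluster is contained in the union of $u$ and the old clusters of its four neighbors. In the ordered case, it is contained in the union of the old clusters of the four corners of the face $u$. In both cases one of four given sites $w$ had $D(C_w)\ge\ell/2-1$, and hence $Y(C_w)\ge\ell/2$. By~\eqref{rho} and Lemma~\ref{tail}, the probability of this is at most
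\[
4\sup_w\phi_{V,x}\big[e^{aY(C_w)/4};\,Y(C_w)\ge\ell/2\big]\le4Ae^{-3a\ell/8}.
\]
Letting $V\uparrow\Z^2$, we conclude that for every local $f'$ with $|f'|\le1$,
\begin{equation}\label{onestep}
|\mu_\ell(P_uf')-\mu_\ell(f')|\le8Ae^{-c\ell}.
\end{equation}

Only updates in $[-r-2t,r+2t]^2$ can influence $f(\sigma^t)$. Therefore
\[
\E f(\sigma^t)=\mu_\ell(P_{u_1}\cdots P_{u_J}f),\qquad J\le t\,(2r+4t+1)^2 .
\]
Remove the operators one at a time from the left, applying~\eqref{onestep} at each step. This proves~\eqref{plateau}. For $t\le e^{c\ell/4}$ its right side is at most $B_fe^{-c\ell/4}$, and the last statement follows from Theorem~\ref{th:borel}(ii).
\end{proof}

\section{Discussion}\label{discussion}

For every $q\ge5$, the Potts model has supercooled and superheated states in the thermodynamic limit. Near $T_c$ they are analytic in the temperature and have bounded specific heat. They are fixed, up to exponentially small terms, by the equilibrium derivatives at $T_c$. Those same derivatives determine the entire stable phase exactly, through a Borel sum. This covers the range $5\le q\le8$ left open in~\cite{FFWC}. It also replaces descriptions to a fixed order, as in~\cite{BKM,SS}, by one with exponential accuracy. The only input specific to $q>4$ is the exponential decay (P3), and the statements about bonds hold for every real $q>4$.

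The results also limit what a finite slope implies. Binder's second scenario is usually associated with spinodal temperatures at a fixed distance from $T_c$. Here the slope is finite for all $q\ge5$, yet the branch with cutoff $\ell$ ends at a distance of order $1/\ell$. This agrees with the droplet picture of~\cite{MM}. The quantity that is insensitive to the cutoff is the value of an observable on the branch, whereas the end point depends on it.

Three questions are not settled here. First, Theorem~\ref{th:dyn} starts from the restricted ensemble, and we have not proved that a random initial configuration relaxes to the same plateau. Second, we have not proved that the series $\sum_na_ns^n$ diverges, as droplet theory and~\cite{Isakov,FP} suggest; none of our arguments depends on this. Third, we have not estimated $M$, $\ell_0$ and $c$. They are expected to deteriorate as $q$ decreases to $4$, where the correlation length diverges. Quantitative bounds would tell how fine a temperature resolution is needed to observe the linear regime at $q=5$ and $q=6$.

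\end{document}
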